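\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nm}{\operatorname{Norm}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ob}{\overline{\mathcal{O}}_S}

\begin{document}
\title[Integral points in orbits in families of any dimension]{The average number of integral points in orbits in families of any dimension}
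\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of rational maps of $\PP^1$ over a number field $K$, with a marked point, whose second iterate is not a polynomial. Hindes studied the average number of $S$-integral points in the marked orbit when the base is a curve, assuming a height uniformity conjecture. We determine this average unconditionally when the base is $\PP^m$, for every $m$. Outside a proportion $O(\exp(-(\log B)^{1/4}))$ of the parameters of height at most $B$, the only $S$-integers in the orbit are the constants already present in the generic orbit, and the remaining parameters contribute negligibly to every moment. The same holds on an arbitrary base variety for the algebraic points that a quasi-finite map sends to $\PP^m(K)$, and hence for parameters of bounded degree on the line.
\end{abstract}
\maketitle

\section{Introduction}
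Fix a number field $K$ and a finite set $S$ of its places that includes the infinite ones. For $\varphi\in K(z)$ of degree $d\geq2$ and $b\in\PP^1(K)$, put
\[\Orb_\varphi(b)=\{\varphi^n(b):n\geq0\}.\]
By a theorem of Silverman \cite{Sil93}, this set meets $\OO_{K,S}$ in finitely many points, provided that $\varphi^2$ is not a polynomial. Quantitative versions are due to Hsia and Silverman \cite{HS} and to Yap \cite{Yap}. Their bounds grow with $h(\varphi)/\hat h_\varphi(b)$, and there is no bound in terms of $d$, $K$ and $S$ alone \cite[Proposition 3.46]{ADS}.

Hindes \cite{Hin} asked what happens on average in an algebraic family. Over a base curve, he showed that the number of integral points is bounded in non-isotrivial families, and that its average is zero when the map is held fixed and the basepoint moves \cite[Theorems 1.1 and 1.2]{Hin}. Gunther and Hindes \cite{GH} extended the second result to basepoints of bounded degree. When the map moves too, the zero-average theorem \cite[Theorem 1.3]{Hin} depends on an open conjecture about heights of integral points in families of curves. Bases of higher dimension are raised as a problem in \cite[\S3]{Hin}, where a finite upper bound is obtained for one example. In this paper we treat bases of every dimension, and we assume no conjecture.

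We need some notation. Let $X_{/K}$ be a geometrically integral quasi-projective variety of dimension $m\geq1$, and let $\Rat_d$ be the space of rational maps of degree $d\geq2$. A \emph{family} $(X,\phi,\beta)$ consists of $K$-morphisms $\phi:X\to\Rat_d$ and $\beta:X\to\PP^1$; to allow rational maps, shrink $X$. We write $\phi_P$ and $\beta_P$ for the values at $P$, and we also regard $\phi$ and $\beta$ as a map and a point over $K(X)$. An algebraic number is \emph{$S$-integral} if it lies in the integral closure $\Ob$ of $\OO_{K,S}$ in $\Kb$. The absolute multiplicative and logarithmic heights are $H$ and $h$.

To order the parameters, fix a quasi-finite $K$-morphism $\pi:X\to\PP^m$; one always exists. Set
\begin{align*}
I_{X,\phi}&=\{P\in X(\Kb):\phi_P^2\notin\Kb[z]\},\\
I_\pi(B)&=\{P\in I_{X,\phi}:\pi(P)\in\PP^m(K),\ H(\pi(P))\leq B\}.
\end{align*}
If $X$ is open in $\PP^m$ and $\pi$ is the inclusion, these are the $K$-rational parameters used in \cite{Hin}. Finally, let
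\[\cC=\Orb_\phi(\beta)\cap\OO_{K,S}\]
be the set of constant $S$-integers in the generic orbit. They belong to the orbit on every fiber. Our main result says that there is usually nothing else.

\begin{theorem}\label{thm:main}
Let $(X,\phi,\beta)$ be a family of any dimension with $\phi^2\notin K(X)[z]$, and let $\pi$ be as above. Then $\cC$ is finite, and for every integer $j\geq1$,
\[\frac{1}{\#I_\pi(B)}\sum_{P\in I_\pi(B)}\Big(\#\big(\Orb_{\phi_P}(\beta_P)\cap\Ob\big)-\#\cC\Big)^j\ll_j\exp\big(-(\log B)^{1/4}\big)\]
as $B\to\infty$. In particular, the average number of $S$-integral points in $\Orb_{\phi_P}(\beta_P)$ exists and equals $\#\cC$.
\end{theorem}

Nothing is assumed about isotriviality or about the canonical height of $\beta$. The term $\#\cC$ cannot be omitted, even in the setting of \cite[Theorem 1.3]{Hin}; see Remark \ref{rmk:examples}. Suitable choices of $\pi$ give the following statement, whose second part extends the average in \cite{GH} to moving maps.

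\begin{corollary}\label{cor}
Suppose that $\phi^2\notin K(X)[z]$. The mean value of $\#(\Orb_{\phi_P}(\beta_P)\cap\Ob)$ is $\#\cC+O(\exp(-(\log B)^{1/4}))$ in each of the following cases.
\begin{enumerate}
\item $X$ is open in $\PP^m$, and $P$ runs over the $K$-points of $I_{X,\phi}$ with $H(P)\leq B$.
\item $X$ is open in $\PP^1$, $e\geq1$ is fixed, and $P$ runs over the points of $I_{X,\phi}$ with $[K(P):K]\leq e$ and $H(P)\leq B$.
\end{enumerate}
\end{corollary}

As in \cite{Hin}, we bound the iterates that can produce an integral point and then treat one iterate at a time. Without a conjecture, however, the bound is only $n\leq(\log B)^{O(1)}$. The denominator of $\phi^n(\beta)$ is then a form whose degree can be far larger than the number of parameters being counted. If the $n$th iterate is integral at a typical parameter, the value of this form has few prime factors, and the large ones have exponents that are small compared with the degree. We show that homogeneity alone makes such values rare. Below, $|x|$ is the sup norm.

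\begin{theorem}\label{thm:forms}
For each $r\geq2$ there is a constant $C=C(r)$ with the following property. Let $W\geq1$ and $L\geq CW$ be integers, let $0<\eta\leq1$, and let $M$ be an integer with $1\leq M\leq B\leq e^L$. Let $F\in\ZZ[x_1,\dots,x_r]$ be a form of degree $D$, where $1\leq D\leq e^L$, and let $\Sigma$ be a set of at most $W$ primes, none exceeding $e^L$. Then any residue class modulo $M$ contains at most
\[L^{CW^3}\,(\eta+M/B)\,(B/M)^r\]
points $x\in\ZZ^r$ with $|x|\leq B$ for which
\begin{equation}\label{eq:shape}
F(x)=\pm\prod_{p\in\Sigma}p^{u_p}\prod_{i=1}^Wy_i^{e_i}
\end{equation}
has a solution in integers satisfying
\begin{equation}\label{eq:box}
0\leq u_p\leq e^L,\qquad 1\leq y_i\leq e^L,\qquad 0\leq e_i\leq\eta D.
\end{equation}
\end{theorem}

The coefficients of $F$ do not enter this estimate. Its proof applies a $q$-adic logarithm to \eqref{eq:shape} and uses auxiliary polynomials in the manner of Bombieri--Pila \cite{BP} and Pila--Wilkie \cite{PW}, with auxiliary primes as in Heath-Brown \cite{HB}. A general $p$-adic counting theorem is proved in \cite{CCL}, but we need bounds that are uniform in $F$ and explicit in a growing dimension, so we argue directly.

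We do not prove that there is a largest integral iterate independent of the parameter, nor do we treat the $K$-points of a base curve of genus one. Those parts of \cite[Theorem 1.3]{Hin} remain conditional. Section \ref{s2} bounds the iterates, Section \ref{s3} proves Theorem \ref{thm:forms}, and Section \ref{s4} proves Theorem \ref{thm:main} and gives examples.

\section{Integral points in a single orbit}\label{s2}
Let $S_0$ be the set of rational primes below $S$, so that $S$-integral numbers are integral over $\ZZ[1/S_0]$. Implied constants in this section depend only on $d$, $S_0$ and a bound for the degrees of the fields involved.

\begin{proposition}\label{prop:iterate}
Let $\varphi$ of degree $d$ and $b\in\PP^1$ be defined over a number field $E_0$ of degree at most $g$. Suppose that $\varphi^2$ is not a polynomial and that $h(\varphi),h(b)\leq t$, where $t\geq2$. Then every $S$-integral point of $\Orb_\varphi(b)$ equals $\varphi^n(b)$ for some $n\ll t^{g+2}$.
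\end{proposition}

We use the following known estimates, the first of which rests on linear forms in logarithms. See \cite[Theorem 1]{GY} for (1), \cite[Proposition 4.3.12]{EG} for (2), and \cite[Chapter 1]{EG} for (3).

\begin{theorem}\label{thm:units}
Let $E$ be a number field of bounded degree, with discriminant $\Delta_E$, regulator $R_E$ and class number $h_E$. Let $\OO$ be the integral closure of $\ZZ[1/S_0]$ in $E$, and let $R_\OO$ be the regulator of $\OO^*$.
\begin{enumerate}
\item If $a_1\epsilon_1+a_2\epsilon_2=1$ with $a_i\in E^*$ and $\epsilon_i\in\OO^*$, then
\[h(\epsilon_i)\ll(1+R_\OO)^2\max\{1,h(a_1),h(a_2)\}.\]
\item Each nonzero $u\in\OO$ is a unit times an element of height $\ll\log\#(\OO/u\OO)+R_E+h_E$.
\item $R_\OO$, $R_E$ and $h_E$ are all $O(|\Delta_E|)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:iterate}]
Let $E$ be generated over $\QQ$ by $b$, the ratios of the coefficients of $\varphi$, and the poles of $\varphi^4$. These generators have bounded degree and height $O(t)$, so $\log|\Delta_E|\ll t$. Write $\varphi^4=[F:\ell_1\cdots\ell_{d^4}]$, where $F$ and the linear forms $\ell_i$ have coefficients in $\OO_E$ of height $O(t)$, and let $\rho$ be the resultant of this pair. There are at least three distinct poles \cite[Proposition 3.44]{ADS}. So we may assume that $\ell_1,\ell_2,\ell_3$ are pairwise independent and that
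\[\delta_1\ell_1+\delta_2\ell_2=\delta_3\ell_3,\]
with nonzero $\delta_i\in\OO_E$ of height $O(t)$. Put $c=\Nm_{E/\QQ}(\rho\delta_1\delta_2\delta_3)$.

Suppose that $Q\in\PP^1(E)$ and that $\varphi^4(Q)$ is $S$-integral. At a finite place $v$ not above $S_0$, take coordinates of norm one for $Q$. The denominator of $\varphi^4(Q)$ is at least as large as the numerator, and hence at least $|\rho|_v$. Thus $|\rho|_v\leq|\ell_i(Q)|_v\leq1$ for all $i$. It follows that
\[u_i=c\,\delta_i\ell_i(Q)/\delta_3\ell_3(Q)\qquad(i=1,2)\]
lie in $\OO$, divide $c^2$, and have sum $c$. Theorem \ref{thm:units} gives $h(u_1)\leq e^{O(t)}$, and therefore $h(Q)\leq e^{O(t)}$.

Now write $Q_i=\varphi^i(b)$, and let $n$ be the first index at which a given $S$-integral point occurs. Then $Q_0,\dots,Q_n$ are distinct. We may assume that $n$ exceeds a large multiple of $t$. Since $|\hat h_\varphi-h|\ll t$ by \cite[Proposition 6]{HS}, we have $\hat h_\varphi(Q_i)\leq d^{i-n}e^{O(t)}$. Hence, with $n'=\lfloor n/4\rfloor$,
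\begin{equation}\label{eq:small}
h(Q_i)\ll t\qquad(0\leq i\leq2n').
\end{equation}

We bound $n'$ by a determinant argument like that of M. Baker \cite{Bak06}. Take a homogeneous lift $\Phi$ of $\varphi$ with coefficients in $\OO_{E_0}$ of height $O(t)$. Some rational prime of size $O(t)$ does not divide the norm of its resultant. So $\Phi$ has good reduction at a prime $\mathfrak p$ of $E_0$ of norm $O(t^g)$. Among $Q_0,\dots,Q_{n'}$ we can find $N=d^k\gg n'/t^g$ points with the same reduction modulo $\mathfrak p$; note that $k\leq n'$. Choose coordinate vectors $\widetilde Q\in E_0^2$ of $\mathfrak p$-adic norm one for these points.

Write $\Phi^j=(F_j,G_j)$, and consider the $N$ binary forms
\[\prod_{j=0}^{k-1}F_j^{a_j}G_j^{d-1-a_j}\qquad(0\leq a_j<d)\]
of degree $N-1$. They are linearly independent, because $\varphi^j(z)$ has degree $d$ over $E_0(\varphi^{j+1}(z))$. So the determinant of their values at our $N$ vectors is nonzero. At any place $v$ it is at most $\prod_Q\prod_{j<k}\|\Phi^j(\widetilde Q)\|_v^{d-1}$, multiplied by $N!$ if $v$ is archimedean. At $\mathfrak p$ this bound is $1$. But the determinant is an integral multiple of the homogeneous Vandermonde determinant, so it is divisible by $\mathfrak p^{N(N-1)/2}$. The product formula and \eqref{eq:small} give
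\[\frac{N(N-1)}{2g}\log2\leq(d-1)\sum_Q\sum_{j<k}h(\varphi^j(Q))+\log N!\ll Nt\log N.\]
Thus $N\ll t^2$, and $n\ll t^{g+2}$.
\end{proof}

\section{Values of forms of large degree}\label{s3}
We keep the notation of Theorem \ref{thm:forms}. Collect the unknowns into a vector $z=(x,y,e,u)$ with $N=r+2W+\#\Sigma$ coordinates. Taking $C$ large, we may assume that $L\geq N$ and that $L$ is large in terms of $r$. Let $\mathcal T\subset\ZZ^N$ be the finite set of solutions of \eqref{eq:shape} and \eqref{eq:box} with $|x|\leq B$. Its points satisfy $|z|\leq e^L$. Put $\delta=L^{3N}$.

A \emph{system} is a list of $c\leq N$ polynomials $P_1,\dots,P_c\in\ZZ[z]$ of degree less than $\delta$ in each variable. At a real common zero $z$ with all $y_i\neq0$, define
\begin{gather*}
V_z=\{(\xi,\lambda)\in\RR^N\times\RR:\ \nabla P_a(z)\cdot\xi=0\text{ for all }a,\ \ \xi_x=\lambda x\},\\
\theta_z(\xi,\lambda)=\sum_{i=1}^We_i\frac{\xi_{y_i}}{y_i}-D\lambda.
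\end{gather*}
Here $\xi_x$ and $\xi_{y_i}$ are the components of $\xi$ in the positions of $x$ and $y_i$. We call $z$ \emph{critical} for the system if $\theta_z$ vanishes on $V_z$. Informally, Euler's identity for $F$ then holds for the right side of \eqref{eq:shape}, with the exponents treated as constants.

\begin{lemma}\label{lem:cover}
There is a collection of $L^{O(N^3)}$ systems such that every point of $\mathcal T$ is critical for one of them.
\end{lemma}

\begin{lemma}\label{lem:real}
Fix a system and a residue class modulo $M$. At most $L^{O(N^3)}(\eta+M/B)(B/M)^r$ vectors $x$ in that class come from critical points of $\mathcal T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Multiply the two bounds, and use $N\leq(r+3)W$.
\end{proof}

The polynomials for Lemma \ref{lem:cover} are supplied by the box principle.

\begin{lemma}\label{lem:aux}
Let $q$ be prime, let $1\leq j\leq N$, and let $\gamma\in\ZZ_q[[s_1,\dots,s_{j-1}]]^j$. There is a nonzero $P\in\ZZ[z_1,\dots,z_j]$, of degree less than $\delta$ in each variable and with coefficients bounded by $q^{L^3\delta/2}$, that vanishes at every $z\in\ZZ^j\cap\gamma\big((q\ZZ_q)^{j-1}\big)$ with $|z|\leq e^L$.
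\end{lemma}

\begin{proof}
Let $\mu=L^3\delta$, so that $\delta^j\geq2\mu^{j-1}$. More than $q^{\mu\delta^j/2}\geq q^{\mu^j}$ polynomials of the allowed degrees have integer coefficients in $[0,q^{\mu/2}]$. A series in $j-1$ variables has at most $\mu^{j-1}$ coefficients of total degree less than $\mu$. Hence for some nonzero difference $P$ of two such polynomials, all those coefficients of $P\circ\gamma$ are divisible by $q^\mu$. For $z$ as in the statement, $q^\mu$ then divides $P(z)$. On the other hand,
\[|P(z)|\leq\delta^je^{j\delta L}q^{\mu/2}\leq e^{2\delta L^2}q^{\mu/2}<q^\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Put $\Lambda=L^{3N+6}$. A \emph{chain} of length $c$ is a system $P_1,\dots,P_c$ with coefficients bounded by $e^\Lambda$, together with distinct indices $i_1,\dots,i_c$, such that $P_a$ does not involve $z_{i_1},\dots,z_{i_{a-1}}$. A point $z\in\mathcal T$ \emph{belongs} to the chain if
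\[P_a(z)=0\quad\text{and}\quad\frac{\partial P_a}{\partial z_{i_a}}(z)\neq0\qquad(1\leq a\leq c).\]
The matrix $(\partial P_a/\partial z_{i_b})$ is then triangular and invertible at $z$. Every point belongs to the empty chain. A point belonging to a chain of length $N$ is critical, since $x\neq0$ forces $V_z=0$. So it suffices to prove that the non-critical points belonging to a chain of length $c$ can be distributed among $L^{O(N^2)}$ chains of length $c+1$.

Let $z$ be such a point. The linear equations defining $V_z$ have integer coefficients bounded by $e^{2\Lambda}$. By Cramer's rule, $V_z$ is spanned by integer vectors of norm at most $e^{3N\Lambda}$. One of them, say $(\xi,\lambda)$, has $\theta_z(\xi,\lambda)\neq0$. The product of the nonzero integers
\[\theta_z(\xi,\lambda)\prod_iy_i,\qquad\prod_iy_i,\qquad\prod_{p\in\Sigma}p,\qquad\prod_a\frac{\partial P_a}{\partial z_{i_a}}(z)\]
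has absolute value at most $e^{6N\Lambda}\leq\exp(L^{3N+8})$. By Chebyshev's estimate, some prime $q=q(z)\leq L^{3N+9}$ divides none of them.

Sort the points according to $q$ and the class of $z$ modulo $q^2$. This gives $L^{O(N^2)}$ groups. Fix one group and a point $z^0$ in it, with its vector $(\xi,\lambda)$. Each point of the group is $z^0+qw$ with $w\in(q\ZZ_q)^N$. On this polydisc the $y_i$ and $F(x)$ are units, so the $q$-adic logarithm $\log:\ZZ_q^*\to q\ZZ_q$ defines a function
\[G(z)=\sum_{p\in\Sigma}u_p\log p+\sum_ie_i\log y_i-\log F(x).\]
It vanishes at every point of the group, by \eqref{eq:shape}.

Since $q^{k-1}/k\in\ZZ_q$ for $k\geq1$, the series $q^{-1}\log(1+qf)$ lies in $\ZZ_q[[w]]$ whenever $f\in\ZZ_q[w]$ and $f(0)=0$. Therefore
\[\widetilde G(w)=q^{-1}G(z^0+qw),\qquad\widetilde P_a(w)=q^{-1}P_a(z^0+qw)\]
lie in $\ZZ_q[[w]]$ and have no constant terms, whatever the size of $F$. The linear parts of the $\widetilde P_a$ are independent modulo $q$, and they vanish on $\xi$. Now evaluate the linear part of $\widetilde G$ on $\xi$. The coefficients $\log p$ and $\log y_i$ are divisible by $q$, and Euler's identity gives $\nabla F(x^0)\cdot\xi_x/F(x^0)=D\lambda$. So the value is congruent modulo $q$ to $\theta_{z^0}(\xi,\lambda)$, which is a unit.

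Thus the Jacobian matrix of $(\widetilde P_1,\dots,\widetilde P_c,\widetilde G)$ at $0$ has rank $c+1$ modulo $q$. By the formal implicit function theorem over $\ZZ_q$, the common zeros in $(q\ZZ_q)^N$ are the image of $(q\ZZ_q)^{N-c-1}$ under power series with coefficients in $\ZZ_q$. Apply Lemma \ref{lem:aux} to the $N-c$ coordinates other than $z_{i_1},\dots,z_{i_c}$. We obtain a nonzero polynomial $P$ in those coordinates that vanishes on the group, with coefficients bounded by $\exp(L^{3N+5})$. Its partial derivatives of all orders have coefficients at most $\delta^{N\delta}$ times as large, and so bounded by $e^\Lambda$.

If $P$ vanishes to order exactly $\nu\geq1$ at a point of the group, then some derivative $P_{c+1}$ of order $\nu-1$ vanishes there while some $\partial P_{c+1}/\partial z_{i_{c+1}}$ does not. The point belongs to the resulting chain of length $c+1$. There are at most $N\delta^N=L^{O(N^2)}$ choices for $(P_{c+1},i_{c+1})$, as required.
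\end{proof}

Lemma \ref{lem:real} is a quantitative Sard theorem in the spirit of Yomdin \cite{Yom}. We derive it from effective quantifier elimination \cite[Theorem 14.16]{BPR}, in the following form.

\begin{theorem}\label{thm:QE}
Suppose that a subset of $\RR$ or $\RR^2$ is defined by a prenex formula with at most two blocks of quantifiers, each on at most $k$ variables, involving $s$ real polynomials of degree at most $\Delta\geq2$. Then it has a quantifier-free definition in which the number and the degrees of the polynomials are at most $(s\Delta)^{O(k^2)}$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:real}]
A point is critical exactly when $\theta_z$ is a linear combination of the $c+r$ forms that define $V_z$. Let $Z$ be the set of real pairs $(z,\kappa)$ such that all $P_a(z)=0$, the inequalities \eqref{eq:box} and $|x|\leq B$ hold, and $\kappa\in\RR^{c+r}$ is a vector of coefficients for such a combination with $|\kappa|\leq\kappa_0$. We choose $\kappa_0$ so large that every critical point of $\mathcal T$ occurs. Then $Z$ is compact, and it is defined by $O(N)$ polynomials of degree $O(N\delta)$ in at most $3N$ variables. Let $\Omega\subset\RR^r$ be its projection to the $x$-coordinates.

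Fix a Euclidean unit vector $v$, and let $J=\{\tau>0:\tau v\in\Omega\}$. For $\tau\in J$, let $\zeta(\tau)$ be the lexicographically least point of $Z$ above $\tau v$. The graph of each coordinate of $\zeta$ has an $\exists\forall$ definition. By Theorem \ref{thm:QE}, it is described by sign conditions on $L^{O(N^3)}$ nonzero polynomials of degree $L^{O(N^3)}$ in two variables $(\tau,w)$. Let $E$ be the product of their distinct irreducible factors. The graph has empty interior, so it lies in $E=0$.

Remove the values of $\tau$ at which the leading coefficient or the discriminant of $E$ in $w$ vanishes. For each irreducible factor $E_1$ involving $\tau$, remove also the abscissas of the common zeros of $E_1$ and $\partial E_1/\partial\tau$. By B\'ezout's theorem we have removed $L^{O(N^3)}$ values. Over each remaining interval, the real zeros of $E$ form disjoint monotone analytic graphs, and all our polynomials have constant sign on each of them. Doing this for every coordinate, we find that $J$ is the union of a finite set and $L^{O(N^3)}$ open intervals on which all coordinates of $\zeta$ are analytic and monotone.

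On such an interval, write $\zeta=(z,\kappa)$. Differentiating $P_a(z(\tau))=0$ and $x(\tau)=\tau v$ shows that $(z'(\tau),1/\tau)\in V_{z(\tau)}$. Hence
\[\frac D\tau=\sum_ie_i\frac{y_i'}{y_i}\leq\eta D\sum_i\Big|\frac{y_i'}{y_i}\Big|.\]
Each $\log y_i$ is monotone with values in $[0,L]$, so the integral of $d\tau/\tau$ over the interval is at most $\eta WL$. Therefore $\int_Jd\tau/\tau\leq\eta L^{O(N^3)}$, and polar coordinates give
\[\operatorname{vol}(\Omega)\leq\eta L^{O(N^3)}B^r.\]

By Theorem \ref{thm:QE} again, every line meets $\Omega$ in at most $L^{O(N^3)}$ intervals or points. To count the points of a residue class in $\Omega$, replace sums by integrals one coordinate at a time, as in Davenport's lemma \cite{Dav}. The count is at most $\operatorname{vol}(\Omega)/M^r+rL^{O(N^3)}(2B/M+1)^{r-1}$, which proves the lemma.
\end{proof}

\section{Averages in families of any dimension}\label{s4}
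Fix $(X,\phi,\beta)$ and $\pi$ as in Theorem \ref{thm:main}. From now on, constants may depend on these data and on $K$ and $S$, and $B$ is large. Write $f_n=\phi^n(\beta)$, which is a morphism $X\to\PP^1$.

Put $r=[K:\QQ](m+1)$ and identify $\ZZ^r$ with $\OO_K^{m+1}$. A nonzero $x\in\ZZ^r$ defines a point $[x]\in\PP^m(K)$ with $H([x])\ll|x|$. Conversely, by the unit theorem and the finiteness of the class group, every point of height at most $B$ is $[x]$ for some $|x|\ll B$. The points of a hypersurface of bounded degree in $\PP^m_{\Kb}$ account for $O(B^{r-1})$ vectors with $|x|\leq B$.

Call $x$ \emph{exceptional of level $n$} if $f_n$ is nonconstant and there is $P\in I_{X,\phi}$ with $\pi(P)=[x]$ such that $f_n(P)$ is $S$-integral and differs from $f_i(P)$ for all $i<n$. Suppose that $|x|\ll B$. Since $\pi$ is quasi-finite, $P$ has bounded degree and $h(\phi_P),h(\beta_P)\ll\log B$. Indeed, on each of finitely many strata of $X$, the coordinates of $\phi$ and $\beta$ satisfy monic equations whose coefficients are regular functions of $\pi(P)$. Proposition \ref{prop:iterate} therefore gives
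\begin{equation}\label{eq:level}
n\leq(\log B)^{O(1)}.
\end{equation}

\begin{proposition}\label{prop:count}
The number of $x$ with $|x|\leq B$ that are exceptional of some level is $O\big(B^r\exp(-2(\log B)^{1/4})\big)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $I_{X,\phi}$ is open and nonempty. Silverman's theorem on any one of its fibers shows that $\cC$ is finite. Its image under $\pi$ contains a dense open subset of $\PP^m$, and $\PP^m(K)$ has $\asymp B^r$ points of height at most $B$ by \cite{Sch}. Hence $\#I_\pi(B)\asymp B^r$.

Suppose that the orbit at $P\in I_\pi(B)$ contains an $S$-integral point outside $\cC$, occurring first as $f_n(P)$. Then $f_n$ is nonconstant, so $\pi(P)=[x]$ for some $|x|\ll B$ that is exceptional of level $n$. Proposition \ref{prop:count} bounds the number of such $P$. By \eqref{eq:level}, each contributes at most $(\log B)^{O(j)}$ to the sum. The other parameters contribute zero.
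\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), take $\pi$ to be the inclusion. For (2), let $1\leq i\leq e$ and view $\PP^i$ as the space of binary forms of degree $i$. Pull the family back to
\[X_i=\{(P,G)\in X\times\PP^i:G(P)=0\},\]
a projective bundle over $X$, and let $\pi(P,G)=G$. This does not change $\cC$. A point $P$ of degree $i$ has a minimal form $G$ with $H(G)\asymp H(P)^i$. By Theorem \ref{thm:main}, the total excess over $\#\cC$ from points of degree $i$ is $\ll B^{[K:\QQ]i(i+1)}\exp(-(\log B)^{1/4})$. Almost all forms of degree $e$ are irreducible, so the number of parameters is $\gg B^{[K:\QQ]e(e+1)}$.
\end{proof}

To prove Proposition \ref{prop:count}, we first take norms down to $\QQ$. Give $K(X)$ the Weil height attached to its places above the prime divisors of $\PP^m$. By Gauss's lemma, we may normalize it as follows: if the coefficients of the characteristic polynomial of $f$ over $K(\PP^m)$ are scaled to be coprime forms, then $h(f)$ is their common degree. Only constants have height zero, and $h(f_n)=d^n\hat h_\phi(\beta)+O(1)$.

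\begin{lemma}\label{lem:norms}
There are a nonconstant $R\in\ZZ[x_1,\dots,x_r]$, a set $\cG\subset\ZZ^r$ on which $R$ does not vanish, an integer $g$, and coprime polynomials $F_{n,0},\dots,F_{n,g}\in\ZZ[x_1,\dots,x_r]$ for each $n\geq0$, with the following properties. Write $c_n(x)=\gcd_iF_{n,i}(x)$.
\begin{enumerate}
\item Only $O(B^{r-1/2}\log B)$ vectors with $|x|\leq B$ lie outside $\cG$.
\item The $F_{n,i}$ are forms of degree $D_n=[K:\QQ]h(f_n)$ with coefficients bounded by $\exp(O(d^n))$.
\item If $x\in\cG$, then $c_0(x)\mid R(x)$ and $c_{n+1}(x)\mid c_n(x)^dR(x)$.
\item If $x\in\cG$ is exceptional of level $n$, then $F_{n,0}(x)/c_n(x)$ is a unit of $\ZZ[1/S_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto[x]$ comes from a linear surjection $K^r\to K^{m+1}$. So
\[Y=\{(P,x)\in X\times\mathbb A^r_K:[x]\text{ is defined and equals }\pi(P)\}\]
is an integral variety of dimension $r$, quasi-finite over $\mathbb A^r_\QQ$. Let $g$ be the degree of its function field over $\QQ(x)$, and let $\Nm$ be the norm for this extension. Choose a primitive element $\omega$ that is integral over $A=\ZZ[x]$. For some nonzero $R_0\in A$, the part of $Y$ above $R_0\neq0$ is the spectrum of $\QQ[x,1/R_0][\omega]$.

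Choose homogeneous lifts $\Phi$ of $\phi$ and $(a_0,b_0)$ of $\beta$ over $A[\omega]$, and put $(a_n,b_n)=\Phi^n(a_0,b_0)$. Define $C_n\in A$ and coprime $F_{n,i}\in A$ by
\[\mathcal N_n:=\Nm(b_nU-a_nV)=C_n\sum_{i=0}^gF_{n,i}U^{g-i}V^i.\]
Let $R$ be the product of $x_r$, $R_0$, $\Nm(\Res\Phi)$ and a nonzero coefficient of $\mathcal N_0$. Above $R\neq0$, our lifts specialize to lifts of $\phi_P$ and $\beta_P$. Let $\cG$ consist of the $x$ with $R(x)\neq0$ at which the minimal polynomial of $\omega$ stays irreducible over $\QQ$. Then (1) is Cohen's quantitative form of Hilbert's irreducibility theorem \cite[Theorem 2.1]{Coh}.

For $f_n\neq\infty$, the polynomial $\mathcal N_n(U,1)$ is proportional to the product of the $[K:\QQ]$ conjugates of the characteristic polynomial of $f_n$ over $K(\PP^m)$, pulled back by $x\mapsto[x]$. Gauss's lemma gives the assertion about degrees in (2), which is trivial if $f_n=\infty$. By induction, the coordinates of $a_n$ and $b_n$ in the basis $1,\omega,\dots,\omega^{g-1}$ have degree $O(d^n)$ and coefficients bounded by $\exp(O(d^n))$. The same then holds for $\mathcal N_n$, and for the factors of its coefficients by Gelfond's inequality.

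Let $v$ be a valuation for which $\Phi$ is integral, and let the valuation of a vector be the minimum over its coordinates. We have the standard inequalities
\begin{equation}\label{eq:res}
d\,v(a,b)\leq v(\Phi(a,b))\leq d\,v(a,b)+v(\Res\Phi).
\end{equation}
By Gauss's lemma, the valuation of the content of $\mathcal N_n$ is the sum of the valuations of the $g$ conjugates of $(a_n,b_n)$. The left inequality, applied above each prime element of $A$, shows that $C_n^d$ divides $C_{n+1}$ in $A$. The right inequality, applied above each rational prime after specializing at $x\in\cG$, shows that
\[C_{n+1}(x)c_{n+1}(x)\ \big|\ \big(C_n(x)c_n(x)\big)^dR(x).\]
Also $C_0(x)c_0(x)\mid R(x)$, so all these integers are nonzero. This proves (3).

In (4), the point $(P,x)$ of $Y$ corresponds to a root of the specialized minimal polynomial of $\omega$. That polynomial is irreducible, so $\mathcal N_n(U,1)$ specializes to a polynomial of degree $g$ whose roots are conjugates of $f_n(P)$. They are all integral over $\ZZ[1/S_0]$. Hence $F_{n,0}(x)$ is nonzero and divides every $F_{n,i}(x)$ in that ring.
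\end{proof}

Next we need two sieve estimates. The first is the geometric sieve of Ekedahl \cite{Eke}, with the dependence on the degree made explicit. Fix $C_1$ such that $R$ has at most $C_1p^{r-1}$ zeros modulo each prime $p$.

\begin{lemma}\label{lem:sieve}
Consider the vectors $x\in\cG$ with $|x|\leq B$.
\begin{enumerate}
\item For $j\geq0$ and $2\leq T\leq B$, the number for which $c_j(x)$ has a prime factor greater than $T$ is $O(d^jB^rT^{-1}\log B)$.
\item For $W\geq(\log B)^{1/5}$, the number for which $R(x)$ has more than $W$ distinct prime factors is $O(B^r\exp(-c\,W\log W))$, with a constant $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a unimodular change of variables, the leading coefficient of $R$ in $x_r$ is a constant, and we may assume that $T$ exceeds its absolute value. A nonconstant irreducible factor of $R$ divides $\sum_ia^iF_{j,i}$ for at most $g$ integers $a$. Choose $a=O(1)$ so that none does. The resultant in $x_r$ of this sum and $R$ is a nonzero polynomial $\rho$ in $x'=(x_1,\dots,x_{r-1})$. It has degree $O(d^j)$, and $|\rho(x')|\leq B^{O(d^j)}$.

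The vectors with $\rho(x')=0$ number $O(d^jB^{r-1})$. Fix any other $x'$. A prime dividing $c_j(x)$ divides $R(x)$ by Lemma \ref{lem:norms}(3), and so it divides $\rho(x')$. There are $O(d^j\log B)$ such primes. Each one greater than $T$ divides $R(x)$ for $O(B/T)$ values of $x_r$.

(2) Choose an integer $C_2$ with $|R(x)|\leq B^{C_2}$, and put $w=\lfloor W/C_2\rfloor$. For the vectors in question, the product of the $w$ smallest prime factors of $R(x)$ is at most $B$. Summing over the possible products, the count is
\[\ll\frac{B^r}{w!}\Big(\sum_{p\leq B}\frac{C_1}p\Big)^w\ll B^r\exp\big(-\tfrac12w\log w\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
For a small constant $\epsilon>0$ to be fixed below, set
\[W=\Big\lfloor\epsilon\Big(\frac{\log B}{\log\log B}\Big)^{1/4}\Big\rfloor,\qquad T=B^{1/(2W)},\qquad k=\big\lfloor\tfrac12\log_dT\big\rfloor,\qquad\eta=T^{-1/3}.\]
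Then $\log T\geq(\log B)^{3/4}$ and $W\log W/(\log B)^{1/4}\to\infty$. By Lemmas \ref{lem:norms}(1) and \ref{lem:sieve}, we may discard an acceptable number of vectors and assume that:
\begin{itemize}
\item $x\in\cG$, and $R(x)$ has at most $W$ distinct prime factors;
\item none of $c_0(x),\dots,c_k(x)$ has a prime factor greater than $T$.
\end{itemize}
In view of \eqref{eq:level}, it is enough to show that $O(B^rT^{-1/7})$ of the remaining vectors are exceptional of any given level $n$. We may assume that $f_n$ is nonconstant, so that $D_n\geq1$.

\emph{Case 1: $n\leq k$ or $\hat h_\phi(\beta)>0$.} Let $x$ be exceptional of level $n$. By Lemma \ref{lem:norms}, the integer $F_{n,0}(x)$ is nonzero, and its prime factors outside $S_0$ divide $R(x)$. A prime $p>T$ occurs in it with exponent $v_p(c_n(x))$. This is zero if $n\leq k$. If $n>k$, then $D_n\gg d^n$, and Lemma \ref{lem:norms}(3) gives
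\[v_p(c_n(x))\leq d^{n-k}v_p(R(x))\ll D_nT^{-1/2}\log B.\]
In both cases the exponent is at most $\eta D_n$.

Let $M$ be the product of the primes $p\leq T$ that divide $R(x)$. Then $M\leq T^W=B^{1/2}$. The value $F_{n,0}(x)$ has the shape \eqref{eq:shape}, with $\Sigma=S_0\cup\{p:p\mid M\}$ and with the $y_i$ equal to $1$ or to prime factors of $R(x)$ greater than $T$. The degree $D_n$ and all exponents are $O(d^n\log B)$. By \eqref{eq:level}, Theorem \ref{thm:forms} applies with $W'=W+\#S_0$ in place of $W$ and with $L=\lceil(\log B)^{C_3}\rceil$, where $C_3$ is independent of $\epsilon$. Since $W^4\log\log B\leq\epsilon^4\log B$, we can fix $\epsilon$ so that
\[L^{CW'^3}\leq B^{1/(12W)}=T^{1/6}.\]
Also $M/B\leq\eta$. So for given $M$, each residue class modulo $M$ contributes at most $2T^{-1/6}(B/M)^r$ vectors. Only the classes on which $R$ vanishes modulo $M$ occur, and there are at most $\prod_{p\mid M}C_1p^{r-1}$ of these. Summing over squarefree $M$ gives at most
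\[2T^{-1/6}B^r\prod_{p\leq T}(1+C_1/p)\ll B^rT^{-1/7}.\]

\emph{Case 2: $n>k$ and $\hat h_\phi(\beta)=0$.} If $\beta$ is preperiodic, the levels are bounded and this case does not arise. Otherwise we use \cite[Corollary 1.8]{Bak09}: over a function field of any dimension, a point of canonical height zero for a non-isotrivial map is preperiodic. Thus $\psi=\gamma^{-1}\circ\phi\circ\gamma$ lies in $\Kb(z)$ for some M\"obius transformation $\gamma$ over a finite extension of $\Kb(X)$. The canonical height of $\psi$ over that field is the Weil height, so $b=\gamma^{-1}(\beta)$ is constant. It is not preperiodic, so its canonical height over $\Kb$ is positive, and $h(\psi^n(b))\gg d^n$.

Realize $\gamma$ as a morphism $X'\to\PGL_2$, where $X'$ is an irreducible finite cover of a dense open subset of $X_{\Kb}$. The parameters outside that subset account for $O(B^{r-1})$ vectors. For any other exceptional $x$, lift the corresponding $P$ to $P'\in X'$. Then $\gamma_{P'}$ is defined over a field of bounded degree and has height $O(\log B)$, while $d^n\geq T^{1/2}$. Hence the $S$-integral number $f_n(P)=\gamma_{P'}(\psi^n(b))$ has height $\gg d^n$. So $\log|\iota f_n(P)|_p\gg d^n$ for some $p\in S_0\cup\{\infty\}$ and some embedding $\iota:\Kb\to\mathbb C_p$. The map $\iota\gamma_{P'}^{-1}$ has Lipschitz constant $B^{O(1)}$ for the chordal metric. Writing $\alpha=\gamma^{-1}(\infty)$, we obtain
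\begin{equation}\label{eq:close}
-\log\operatorname{dist}_p\big(\iota\psi^n(b),\iota\alpha(P')\big)\gg d^n.
\end{equation}

Suppose that $\alpha$ is constant. It is not a totally ramified fixed point of $\psi^2$, because $\phi^2$ is not a polynomial. For such a target and a wandering point $b$, \cite[Theorem E]{Sil93} states that the left side of \eqref{eq:close} is $o(d^n)$ at each place. This is a contradiction for large $B$.

Suppose that $\alpha$ is nonconstant. For our fixed $n$, the pair $(p,\iota\psi^n(b))$ takes $O(1)$ values. By Liouville's inequality, distinct algebraic points of bounded degree and height $O(\log B)$ are at distance at least $B^{-O(1)}$. Thus \eqref{eq:close} leaves $O(1)$ possibilities for $\alpha(P')$. The image in $\PP^m$ of each fiber of $\alpha$ lies in a hypersurface of bounded degree. So there are $O(B^{r-1})$ vectors $x$, which completes the proof.
\end{proof}

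We end with some examples and with the limits of the method.

\begin{remark}\label{rmk:examples}
Take $K=\QQ$ and the family
\[\phi(z)=\frac{t_1t_2z^3+t_2z+t_3}{z^2+1}\]
from \cite[\S3]{Hin}, over the open subset of $\mathbb A^3\subset\PP^3$ where it has degree $3$. Its second iterate has poles at $\pm\sqrt{-1}$, so it is not a polynomial. If $\beta\in\QQ[t_1,t_2,t_3]$ is nonzero, each application of $\phi$ raises the order of the pole at $t_1=\infty$ by one. Hence $\cC=\varnothing$ for every nonconstant polynomial $\beta$, and the average over rational parameters is zero. (The bound in \cite{Hin} concerns integer parameters, which is a different average.)

Now restrict to the line $t_2=t_3=1$ and take $\beta=1$. The fixed point $\infty$ has multiplier $1/t_1$, so the map is not isotrivial, and $\beta$ is not preperiodic. The hypotheses of \cite[Theorem 1.3]{Hin} hold, but $\cC=\{1\}$ and the average is $1$. That theorem should therefore be read with the proviso $\cC=\varnothing$.

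Finally, let $\phi_t(z)=t\varphi(z/t)$ and $\beta=0$, where $\varphi^2$ is not a polynomial and $0$ wanders under $\varphi$. The number of integral points is unbounded in this family \cite[\S2]{Hin}. Nevertheless $\cC=\{0\}$, and all its moments tend to $1$.
\end{remark}

\begin{remark}
We expect the right side in Theorem \ref{thm:main} to be a negative power of $B$, but we have not proved this. The loss comes from the parameters at which $R$ has more than $W$ prime factors, about which Theorem \ref{thm:forms} says nothing useful. Also, when $X$ is a curve of genus one, Theorem \ref{thm:main} covers the algebraic points above $\PP^1(K)$ for any nonconstant map $X\to\PP^1$. It gives no information on $X(K)$, which is a negligible part of that set.
\end{remark}

\end{document}
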